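\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Anomalous dissipation in unforced Navier--Stokes flows driven by tangential wall motion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional Navier--Stokes equations with no body force, in a domain whose impermeable no-slip walls move tangentially. Neither the domain nor the wall velocity depends on time or on the viscosity $\nu$. Kumar asked whether such a flow can dissipate energy anomalously, and obtained the rate $(\log\nu^{-1})^{-2}$ for a linear model with a $\nu$-dependent drift.

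We construct a smooth unbounded domain, with a smooth and decaying wall velocity of finite Dirichlet integral, in which the long-time average of the total dissipation lies between two positive constants for \emph{every} Leray--Hopf solution and every small $\nu$. The walls are thin rigid rings spinning about a common axis. In the plane Couette channel, spinning rings of arbitrarily small total area, accumulating at a single point, force every solution to dissipate at least $c(\log\nu^{-1})^{-2}$. With rings of fractal cross-section, we realize every enhanced dissipation law $\nu^\alpha(\log\nu^{-1})^\beta$ as a two-sided bound for all solutions. The proofs pair the background method with a lower bound obtained from one test field. The walls in our examples carry structure on infinitely many scales, and the case of a domain that is both smooth and bounded remains open.
\end{abstract}

\section{Introduction}

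This paper concerns an incompressible fluid that is set in motion by its walls alone. The velocity $u$ and the pressure $p$ in a domain $\Omega$ obey
\begin{subequations}\label{NS}
\begin{align}
&\nabla\cdot u=0,\\
&\partial_t u+u\cdot\nabla u=-\nabla p+\nu\Delta u,\\
&u=g\quad\text{on }\partial\Omega .
\end{align}
\end{subequations}
The wall velocity $g$ is steady and tangential, so the walls slide along themselves and no fluid crosses them. We fix $\Omega$ and $g$ once and for all, and ask how much energy the flow dissipates as $\nu\to0$.

\subsection{Anomalous dissipation under tangential driving}

According to the zeroth law of turbulence, the mean rate of energy dissipation stays positive in the limit of vanishing viscosity. Kumar \cite[Question 1.1]{Kumar} singled out tangential driving as one of two natural settings in which to look for solutions with this property.

\begin{question}[Anomalous dissipation]\label{Q1}
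Are there a smooth domain and a tangential wall velocity, both independent of $\nu$, for which solutions of \eqref{NS} have a long-time averaged dissipation bounded below as $\nu\to0$?
\end{question}

The difficulty is that a tangentially moving wall does no work through pressure. All of the energy has to enter through the viscous stress, and a laminar boundary layer supplies only $O(\nu^{1/2})$ per unit area. In \cite{Kumar} the question was therefore relaxed to the passive vector equation, in which $u\cdot\nabla u$ is replaced by $U\cdot\nabla u$ and the drift $U$ is designed afresh for each $\nu$. The rate obtained there is $(\log\nu^{-1})^{-2}$. We keep the true nonlinearity and design the walls instead, once for all viscosities.

\subsection{Enhanced dissipation}

Between the laminar rate $\nu$ and the anomalous rate $1$ lie the laws
\begin{equation}\label{rate}
f(\nu)=\nu^\alpha(\log\nu^{-1})^\beta,\qquad\text{where } \alpha\in(0,1),\ \beta\in\R,\quad\text{or}\quad \alpha=0,\ \beta\le0 .
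\end{equation}
The choice $\alpha=0$, $\beta=-2$ is the Prandtl--von K\'arm\'an friction law. The following is the Navier--Stokes counterpart of \cite[Question 1.3]{Kumar}.

\begin{question}[Enhanced dissipation]\label{Q2}
Which of the laws \eqref{rate} can be realized by \eqref{NS} with $\Omega$ and $g$ independent of $\nu$?
\end{question}

\subsection{Flow configurations}

Our domains have the form $\Omega=D\setminus K$, where $K$ is a closed set of obstacles and $D$ is either $\R^3$ or the Couette channel
\[
D_{\rm C}=\mathbb{T}_{L_1}\times(-\tfrac12,\tfrac12)\times\mathbb{T}_{L_3}.
\]
The plates $x_2=\pm\frac12$ move with velocities $\pm\sigma e_1/2$, where $\sigma=1$ (Couette flow) or $\sigma=0$ (plates at rest). A \emph{ring} is a solid torus of revolution with circular cross-section. It \emph{spins} if it rotates rigidly about its own axis of revolution, which is a tangential motion.

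The wall velocity will always be the restriction of a bounded, Lipschitz, divergence-free field $g$ on $D$ with $\nabla g\in L^2(D)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. Let $\cV$ be the space of smooth divergence-free fields with compact support in $\Omega$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. Their elements are extended by zero to $D$.

A \emph{Leray--Hopf solution} of \eqref{NS} is a field $u=g+v$, with $v\in L^2_{\rm loc}([0,\infty);V)$ weakly continuous in $H$, such that for all $t>0$ and $\varphi\in\cV$
\begin{align}
(v(t)-v(0),\varphi)&=-\int_0^t\big[\nu(\nabla u,\nabla\varphi)+(u\cdot\nabla u,\varphi)\big]\,ds,\label{weak}\\
\tfrac12\|v(t)\|^2&\le\tfrac12\|v(0)\|^2-\int_0^t\big[\nu(\nabla u,\nabla v)+(u\cdot\nabla g,v)\big]\,ds.\label{energy}
\end{align}
In our examples such a solution exists for every $v(0)\in H$, by the usual Galerkin construction \cite{Sohr,Temam}. That construction needs no regularity of $\partial\Omega$, and $g$ contributes only lower-order terms. When $D=\R^3$, our $\nabla g$ tends to zero at infinity, so local compactness suffices to pass to the limit in \eqref{energy}. We measure the dissipation by
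\[
\eps^-=\liminf_{T\to\infty}\frac\nu T\int_0^T\|\nabla u\|^2\,dt,\qquad
\eps^+=\limsup_{T\to\infty}\frac\nu T\int_0^T\|\nabla u\|^2\,dt .
\]
In the channel, these differ from volume averages by a fixed factor.

We can now state the results. In each of them $c,C,\nu_0$ are positive constants that depend neither on $\nu$ nor on the solution, and no symmetry of the solution is assumed.

\begin{theorem}[Main result I: Zeroth law]\label{T1}
There is a smooth connected domain $\Omega\subset\R^3$, the complement of a locally finite family of disjoint coaxial rings, and a smooth divergence-free field $g$ with
\[
|g(x)|\le C(1+|x|)^{-2/3},\qquad \nabla g\in L^2(\R^3),
\]
under which every ring spins, such that the following holds. For every $\nu\le\nu_0$, every Leray--Hopf solution of \eqref{NS} satisfies
\[
c\le\eps^-\le\eps^+\le C .
\]
\end{theorem}

\begin{theorem}[Main result II: Couette channel]\label{T2}
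Let $\beta<-5/3$, $\sigma\in\{0,1\}$ and $\eta>0$, and let $B$ be a ball with closure in $D_{\rm C}$. There is a compact set $K\subset B$, consisting of one point and countably many disjoint spinning rings that accumulate only at that point, with the following properties. The total area of the rings and their speeds are less than $\eta$. For every $\nu\le\nu_0$, every Leray--Hopf solution in $\Omega=D_{\rm C}\setminus K$ satisfies $\eps^+\le C$ and
\begin{equation}\label{window}
\frac\nu T\int_{t_0}^{t_0+T}\|\nabla u\|^2\,dt\ \ge\ c\,(\log\nu^{-1})^{\beta}\qquad\text{for all }t_0\ge0,\ T\ge1 .
\end{equation}
\end{theorem}

The exponent $\beta=-2$ is allowed, and so are slower decays than the logarithmic friction law. To obtain matching upper bounds, we replace the circular cross-section of each ring by a Cantor set. We call the result a \emph{fractal ring}. It is a union of coaxial circles and has zero area.

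\begin{theorem}[Main result III: Prescribed laws]\label{T3}
Let $f$ be any law in \eqref{rate}. There is a locally finite family of spinning fractal rings in $\R^3$ such that, for every $\nu\le\nu_0$, every Leray--Hopf solution in its complement satisfies
\begin{equation}\label{twosided}
c f(\nu)\le\eps^-\le\eps^+\le Cf(\nu).
\end{equation}
If $\alpha>0$, or if $\alpha=0$ and $\beta<-5/3$, then \eqref{twosided} can also be achieved in the channel with plates at rest, by spinning fractal rings that accumulate at a single point.
\end{theorem}

Since $\nabla g\in L^2$, the Stokes flow with the same boundary data dissipates only $O(\nu)$. All three theorems therefore describe an effect of the nonlinearity.

\begin{remark}[What is not proved]
We do not settle Question \ref{Q1} in a smooth bounded domain. Theorem \ref{T1} answers it for the total dissipation in a smooth domain of infinite volume. The dissipation that we detect there takes place at a distance of order $\nu^{-3}$ from the origin. Theorem \ref{T2} has a bounded domain, but loses a logarithm and has one singular boundary point. Its lower bound comes from the rings and not from the plates. In all three theorems the boundary has infinitely many components and unbounded curvature. The small scales of the flow are imposed by the walls, and are not produced by a cascade.
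\end{remark}

\subsection{Comparison with earlier work and experiments}

Earlier examples of anomalous dissipation for the Navier--Stokes equations use other kinds of driving. Those of Bru\`e and De Lellis \cite{BDL} and of Cheskidov \cite{Ches} use body forces that depend on $\nu$. Those in \cite{DSW,YMMV} use suction through the boundary, and the authors of \cite{YMMV} note that they know of no rigorous deterministic example with impermeable no-slip walls. Bardos, Boutros and Titi \cite{BBT} obtain a boundary-driven anomaly of energy or enstrophy for a hydrostatic model with only horizontal viscosity. For the plane Couette flow itself, Bian, Grenier, Iooss and Yang \cite{BGIY} present non-laminar steady states at all large Reynolds numbers, whose dissipation is $1+O(\nu^{1/2})$ times the laminar value. We know of no earlier configuration with fixed tangential driving in which all solutions are shown to dissipate at a rate that decays more slowly than every power of $\nu$.

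Our ingredients are classical. The upper bound is the background method of Hopf \cite{Hopf} and of Doering and Constantin \cite{DC}. Testing the momentum equation against a fixed field in order to bound fluctuations from below is the device of Doering and Foias \cite{DF}. The Poincar\'e inequality and the logarithmic correctors around thin obstacles come from the homogenization theory of Cioranescu and Murat \cite{CM} and Allaire \cite{Allaire}. Closest in mechanism is the work of H\"ofer \cite{Hofer}, where a friction term survives the inviscid limit in perforated domains that change with $\nu$. What we add is a tangential wall motion that the fluid cannot follow, estimates that hold for all weak solutions at all times, and one geometry that works for every viscosity.

The mechanism is easy to describe. An array of thin spinning rings holds the fluid close to a prescribed swirl $g$. We choose $g$ so that its centrifugal force is not a gradient. The pressure cannot balance this force, so the fluid has to move relative to the rings. If the permeability of the array is comparable to $\nu$, this relative motion dissipates energy at order one. The rings are thinner than the viscous length, which prevents the Reynolds stress from balancing the force in place of viscosity. We use one array for each dyadic range of viscosities.

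Experiments also show that the geometry of the stirrer matters. The dimensionless dissipation decreases with the Reynolds number for smooth stirrers and levels off for ribbed ones \cite{Cadot}. Our examples are not meant as a model of those experiments.

\subsection{Organization of the paper}

Section \ref{S2} gives the principle behind the upper bounds, and Section \ref{S3} the one behind the lower bounds. In Section \ref{S4} we apply both to a single array of rings. In Section \ref{S5} we assemble the arrays and prove the three theorems. Section \ref{S6} lists some open problems.

\section{Upper Bound}\label{S2}

\begin{proposition}\label{Pup}
Let $G$ be a field with $g-G\in\cV$. Suppose that, for some $A\ge0$ and all $w\in V$,
\begin{equation}\label{hopf}
|(w\cdot\nabla G,w)|\le\frac\nu4\|\nabla w\|^2,\qquad |(G\cdot\nabla G,w)|\le A\|\nabla w\|.
\end{equation}
Then every Leray--Hopf solution satisfies $\eps^+\le10\,\mathcal C$, where $\mathcal C=\nu\|\nabla G\|^2+A^2/\nu$.
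\end{proposition}

We call $\mathcal C$ the \emph{cost} of the background field $G$.

\begin{proof}
Put $\psi=g-G$ and $w=u-G=v+\psi$. Since $u$ is divergence free and $\psi$ has compact support, $(u\cdot\nabla v,\psi)=-(u\cdot\nabla\psi,v)=-(u\cdot\nabla\psi,w)$. Therefore
\[
(u\cdot\nabla g,v)+(u\cdot\nabla u,\psi)=(u\cdot\nabla g,w)+(u\cdot\nabla v,\psi)=(u\cdot\nabla G,w).
\]
Adding \eqref{weak} with $\varphi=\psi$ to \eqref{energy} now gives
\[
\tfrac12\|w(t)\|^2\le\tfrac12\|w(0)\|^2-\int_0^t\big[\nu(\nabla u,\nabla w)+(u\cdot\nabla G,w)\big]\,ds .
\]
By \eqref{hopf} and Young's inequality, the integrand is at least
\[
\tfrac34\nu\|\nabla w\|^2-\nu\|\nabla G\|\|\nabla w\|-A\|\nabla w\|\ \ge\ \tfrac14\nu\|\nabla w\|^2-\mathcal C .
\]
So the upper long-time average of $\nu\|\nabla w\|^2$ is at most $4\,\mathcal C$. Finally, $\|\nabla u\|^2\le2\|\nabla w\|^2+2\|\nabla G\|^2$.
\end{proof}

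\section{Dual principle for the energy dissipation rate}\label{S3}

Testing the equation with a divergence-free field $\varphi$ removes the pressure. Whatever remains of the acceleration $g\cdot\nabla g$ must then be balanced by terms that involve $v=u-g$ or the viscosity. An overbar will denote the average over a time window $[t_0,t_0+T]$.

\begin{proposition}\label{Plow}
Let $u=g+v$ satisfy \eqref{weak}, and let $\varphi\in\cV$. On every time window,
\begin{equation}\label{dual}
\frac2\pi\,(g\cdot\nabla g,\varphi)\le\overline{I}+\overline{II}+\overline{III},
\end{equation}
where
\[
I=|(v\cdot\nabla g,\varphi)|+|(v,g\cdot\nabla\varphi)|+\frac\pi T|(v,\varphi)|,\qquad
II=|(v\cdot\nabla\varphi,v)|,\qquad
III=\nu|(\nabla u,\nabla\varphi)| .
\]
\end{proposition}

\begin{proof}
Let $h(t)=\sin(\pi(t-t_0)/T)$, which vanishes at both ends of the window. By \eqref{weak},
\[
\int_{t_0}^{t_0+T}h\,\big[\nu(\nabla u,\nabla\varphi)+(u\cdot\nabla u,\varphi)\big]\,dt=\int_{t_0}^{t_0+T}h'\,(v,\varphi)\,dt .
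\]
Expanding $u=g+v$ and integrating by parts,
\[
(u\cdot\nabla u,\varphi)=(g\cdot\nabla g,\varphi)+(v\cdot\nabla g,\varphi)-(v,g\cdot\nabla\varphi)-(v\cdot\nabla\varphi,v).
\]
The claim follows from $\overline h=2/\pi$, $0\le h\le1$ and $|h'|\le\pi/T$.
\end{proof}

This inequality is local. It involves $u$ only on the support of $\varphi$, and it does not use \eqref{energy}.

\section{Single Cell Design}\label{S4}

In this section we work at unit scale and denote the viscosity by $\mu$. Let $(r,\theta,z)$ be cylindrical coordinates and let $y=(r,z)$. The \emph{cell} is
\[
\cT=\{x: y\in Q\},\qquad Q=(1,2)\times(0,1).
\]
It lies in the ball of radius $3$ about the origin. All norms in this section are taken over $\Omega\cap\cT$, and nothing is assumed about $\Omega$ or $g$ outside $\cT$.

Fix $\gamma\in(0,1)$. The cross-section $E\subset\R^2$ of the rings will be one of two sets:
\begin{itemize}
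\item the closed unit disc, in which case we put $d=1$;
\item the self-similar Cantor subset of $[0,1]\times\{0\}$ with two pieces of ratio $\lambda\le1/3$. We take $\lambda$ so small that its dimension $d=\log2/\log\lambda^{-1}$ satisfies $d<1-\gamma$.
\end{itemize}
We also fix a nonzero function $\omega_0\in C_c^\infty(Q)$. Constants may depend on $\gamma$, $E$ and $\omega_0$, but not on $\mu$ or on the integer $N$ introduced next. We assume throughout that $N\ge N_0$, with $N_0$ sufficiently large.

\subsection{Choice of the rings and of the velocity field $g$}

Divide $Q$ into $N^2$ equal squares $S_q$ with centers $q$, and set
\[
L=\log N,\qquad \rho=N^{-6},\qquad \kappa=\kappa(N)=\frac{\log N}{N^2}.
\]
The obstacles in the cell are the $N^2$ rings $\{x:y\in q+\rho E\}$. The number $\kappa$ will be the permeability of this array.

Let $\zeta$ be smooth, equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. In $\cT$ we define
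\[
g=\omega(y)\,r\,e_\theta,\qquad \omega=\omega_0-\sum_q\zeta\Big(\frac{|y-q|}\rho\Big)\big(\omega_0-\omega_0(q)\big).
\]
The function $\omega$ belongs to $C_c^\infty(Q)$ and is constant near each $q+\rho E$, so every ring spins. The field $g$ is divergence free, and
\begin{equation}\label{gbounds}
|g|+|\nabla g|\le C,\qquad|\omega-\omega_0|\le C\rho,\qquad g\cdot\nabla g=-\omega^2r\,e_r .
\end{equation}

We need two properties of $E$. Write $B_t$ for the disc of radius $t$ about the origin.

\begin{lemma}\label{LE}
Let $F$ be smooth and vanish on $E$. For $0<\delta\le1$, let $E_\delta=\{y:0<\operatorname{dist}(y,E)<\delta\}$. Then
\begin{gather}
\int_{B_2}F^2\le C\int_{B_2}|\nabla F|^2,\label{E1}\\
|E_\delta|\le C\delta^{2-d},\qquad\int_{E_\delta}F^2\le C\delta^2\int_{B_3}|\nabla F|^2 .\label{E2}
\end{gather}
\end{lemma}

\begin{proof}
For the disc, integrate along rays. For the Cantor set, the natural probability measure on $E$ gives mass at most $Ct^d$ to discs of radius $t$. It therefore has finite logarithmic energy and defines a bounded functional on $H^1(B_2)$. Apply this functional to $F$ minus its mean over $B_2$. As $F=0$ on $E$, Poincar\'e's inequality shows that the mean is at most $C\|\nabla F\|_{L^2(B_2)}$ in absolute value. This gives \eqref{E1}.

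For \eqref{E2}, choose $n$ with $\lambda^{n+1}<\delta\le\lambda^n$. The set $E$ is a union of $2^n$ translates $e+\lambda^nE$. The discs $e+B_{2\lambda^n}$ cover $E_\delta$, lie in $B_3$ and have bounded overlap. Sum their areas, and sum the rescaled inequality \eqref{E1} over them.
\end{proof}

\begin{lemma}\label{LP}
For $w\in V$ and $2\rho\le\delta\le1/(2N)$,
\begin{align}
\|w\|^2&\le C\kappa\|\nabla w\|^2,\label{P1}\\
\sum_q\int_{|y-q|<\delta}|w|^2\,dx&\le C\delta^2L\|\nabla w\|^2,\label{P2}\\
\sum_q\int_{2\rho<|y-q|<\delta}\frac{|w|^2}{|y-q|}\,dx&\le C\delta L\|\nabla w\|^2 .\label{P3}
\end{align}
\end{lemma}

\begin{proof}
By density we may take $w\in\cV$. Since $1<r<2$, it is enough to prove the planar inequalities on one square $S_q$, for a Cartesian component $F$ of $w$ at fixed $\theta$. Let $(s,\vartheta)$ be polar coordinates about $q$, and let $\mathcal D=\int_{S_q}|\nabla F|^2$.

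By \eqref{E1}, the trace inequality and scaling,
\[
\int_{s<2\rho}F^2\le C\rho^2\mathcal D,\qquad\int_0^{2\pi}F(2\rho,\vartheta)^2\,d\vartheta\le C\mathcal D .
\]
For $2\rho\le s\le1/(2N)$, the Cauchy--Schwarz inequality gives
\[
|F(s,\vartheta)-F(2\rho,\vartheta)|^2\le\log\frac{s}{2\rho}\int_{2\rho}^s|\partial_{s'}F|^2\,s'\,ds' ,
\]
and the logarithm is at most $6L$. Hence $\int_0^{2\pi}F(s,\vartheta)^2\,d\vartheta\le CL\mathcal D$. Integrating against $s\,ds$ and against $ds$ yields \eqref{P2} and \eqref{P3}. Finally, Poincar\'e's inequality on the square gives $\int_{S_q}F^2\le CN^{-2}\mathcal D+C\int_{s<1/(2N)}F^2$, and \eqref{P1} follows.
\end{proof}

\subsection{Choice of the test field $\varphi$}

Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. For $2\rho N\le\delta\le1/(2N)$, define
\[
\chi_{q,\delta}(y)=\chi\left(\frac{\log(|y-q|/2\rho)}{\log(\delta/2\rho)}\right).
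\]
This cutoff equals $1$ for $|y-q|\le2\rho$ and vanishes for $|y-q|\ge\delta$. As $L\le\log(\delta/2\rho)\le6L$,
\begin{equation}\label{cut}
|\nabla^k\chi_{q,\delta}|\le\frac{C}{L|y-q|^k}\,\mathbf 1_{\{2\rho<|y-q|<\delta\}},\qquad k=1,2 .
\end{equation}

To a streamfunction $\Theta\in C_c^\infty(Q)$ we associate the divergence-free field
\[
\varphi[\Theta]=r^{-1}(-\partial_z\Theta\,e_r+\partial_r\Theta\,e_z).
\]
Take $\delta=N^{-2}$ and
\[
\Theta_0=-\partial_z(\omega_0^2),\qquad\Theta=\Theta_0-\sum_q\chi_{q,\delta}\,\big(\Theta_0-\Theta_0(q)\big),\qquad\varphi=\varphi[\Theta].
\]
Since $\Theta$ is constant near each ring, $\varphi\in\cV$. From \eqref{cut} and $|\Theta_0-\Theta_0(q)|\le C|y-q|$ we obtain
\begin{equation}\label{phi}
|\varphi|\le C,\qquad|\nabla\varphi|\le C+\sum_q\frac{C}{L|y-q|}\,\mathbf 1_{\{2\rho<|y-q|<N^{-2}\}} .
\end{equation}
Squaring and integrating,
\begin{equation}\label{phiH1}
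\|\nabla\varphi\|^2\le C+CN^2/L\le C/\kappa .
\end{equation}

The uncorrected fields satisfy
\[
\int_\cT(-\omega_0^2\,r\,e_r)\cdot\varphi[\Theta_0]\,dx=2\pi\int_Qr\,\omega_0^2\,\partial_z\Theta_0\,dy=2\pi\int_Qr\,\big(\partial_z(\omega_0^2)\big)^2\,dy=:2m>0 .
\]
The fields $\varphi$ and $\varphi[\Theta_0]$ are bounded and differ only on a set of volume $O(N^{-2})$. Together with \eqref{gbounds}, this gives
\begin{equation}\label{mainterm}
(g\cdot\nabla g,\varphi)\ge m .
\end{equation}

\subsection{Estimates of the terms $I$, $II$ and $III$}

\begin{proposition}[Lower bound in a cell]\label{Pcell-low}
Let $\mu\le\kappa$, and let $u=g+v$ satisfy \eqref{weak}, with viscosity $\mu$, for all $\varphi\in\cV$ supported in $\cT$. On every window of length $T\ge1$,
\[
\mu\,\overline{\|\nabla u\|^2}\ge c\,\mu/\kappa .
\]
\end{proposition}

\begin{proof}
Put $X=\kappa\|\nabla v\|^2$. The field $\varphi$ is axisymmetric and has no swirl, so $g\cdot\nabla\varphi=\omega\varphi_re_\theta$. This is bounded, although $\nabla\varphi$ is not uniformly bounded. By \eqref{gbounds}, \eqref{phi} and \eqref{P1},
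\[
I\le C\|v\|\le CX^{1/2}.
\]
For the Reynolds stress we use \eqref{phi}, \eqref{P1} and \eqref{P3} with $\delta=N^{-2}\le\kappa$:
\[
II\le C\|v\|^2+\frac CL\,N^{-2}L\,\|\nabla v\|^2\le CX .
\]
For the viscous term, \eqref{phiH1} and $\mu\le\kappa$ give
\[
III\le C\mu\kappa^{-1/2}\big(\|\nabla v\|+C\big)\le CX^{1/2}+C\kappa^{1/2}.
\]
Insert these bounds and \eqref{mainterm} in \eqref{dual}. By Jensen's inequality,
\[
m\le C\big(\overline X^{1/2}+\overline X+\kappa^{1/2}\big).
\]
For $N_0$ large the last term can be absorbed, so $\overline X\ge c$. Since $\|\nabla u\|^2\ge\frac12\|\nabla v\|^2-C$, the proposition follows after increasing $N_0$ once more.
\end{proof}

\subsection{Choice of the background field $G$}

Let $\iota=1$ if $E$ is the disc and $\iota=0$ if $E$ is the Cantor set.

\begin{proposition}[Upper bound in a cell]\label{Pcell-up}
For each $\mu>0$ there is a smooth field $G$, compactly supported in $\cT$, with the following properties. The field $g-G$, restricted to $\cT$, belongs to $\cV$. The inequalities \eqref{hopf} hold with viscosity $\mu$ and with norms over $\Omega\cap\cT$. The cost satisfies
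\begin{equation}\label{cost}
\mathcal C\le C\Big(\mu+\min\big\{\kappa/\mu,\ (\mu/\kappa)^\gamma\big\}+\iota N^{-4}\Big).
\end{equation}
Moreover, $G=g$ whenever $\mu\ge C_0\kappa$, for a suitable constant $C_0$.
\end{proposition}

\begin{proof}
We take $G=\xi(y)g$, where $0\le\xi\le1$ is smooth and equals $1$ near the rings. Any such field is divergence free, $g-G$ restricted to $\cT$ lies in $\cV$, and $|G\cdot\nabla G|=\xi^2\omega^2r\le C$. We will choose a large constant $C_0$, then a small constant $c_0\le1$, and then $N_0$.

\emph{Case 1: $\mu\ge C_0\kappa$.} Take $\xi=1$. By \eqref{P1}, $|(w\cdot\nabla g,w)|\le C\kappa\|\nabla w\|^2$, which is admissible if $C_0$ is large. The second inequality in \eqref{hopf} holds with $A=C\kappa^{1/2}$. Hence $\mathcal C\le C(\mu+\kappa/\mu)$.

\emph{Case 2: $N^{-4}\le\mu<C_0\kappa$.} Take $\delta=c_0\mu$ and $\xi=\sum_q\chi_{q,\delta}$. For $N_0$ large we have $2\rho N\le\delta\le1/(2N)$ and $\delta L\le1$. By \eqref{cut}, \eqref{P2} and \eqref{P3},
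\[
|(w\cdot\nabla G,w)|\le C(\delta^2L+\delta)\|\nabla w\|^2\le Cc_0\mu\|\nabla w\|^2 .
\]
Here $C$ does not depend on $c_0$, so the bound is admissible if $c_0$ is small. Next, $\|\nabla G\|^2\le CN^2(\delta^2+L^{-1})\le C/\kappa$. The support of $G$ has volume at most $CN^2\delta^2$, so by \eqref{P2} we may take $A^2=CN^2\delta^4L$. Then
\[
A^2/\mu\le C(\mu/\kappa)\,\delta^2L^2\le C\mu/\kappa .
\]
Thus $\mathcal C\le C\mu/\kappa$, which implies \eqref{cost} because $\mu/\kappa<C_0$.

\emph{Case 3: $\mu<N^{-4}$.} Take $\delta=\min\{c_0\mu,\rho\}$. Let $\xi$ be supported in the $\delta$-neighborhood of $\bigcup_q(q+\rho E)$, with $|\nabla\xi|\le C/\delta$. Rescaling \eqref{E2}, we see that the part of the support of $G$ that lies in $\Omega$ has volume at most $C\delta^2M$, where $M=N^2(\rho/\delta)^d$. The integral of $|w|^2$ over this part is at most $C\delta^2\|\nabla w\|^2$. Therefore
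\[
|(w\cdot\nabla G,w)|\le C\delta\|\nabla w\|^2,\qquad\|\nabla G\|^2\le CM,\qquad A^2=C\delta^4M\le C\mu^2M .
\]
The first bound is again admissible for small $c_0$, and
\[
\mathcal C\le C\mu M\le CN^2\mu+CN^2\rho^d\mu^{1-d}.
\]
Put $\tau=\mu/\kappa$. Then $\tau\le N^{-2}$, so $L\le\log\tau^{-1}$ and $N^2\mu=L\tau\le C\tau^\gamma$. For the disc, the second term is $CN^2\rho=CN^{-4}$. For the Cantor set, $\rho\le\kappa$ and $\gamma<1-d$ give
\[
N^2\rho^d\mu^{1-d}=L\tau(\rho/\mu)^d\le L\tau^{1-d}\le C\tau^\gamma .\qedhere
\]
\end{proof}

\section{Multiscale Design}\label{S5}

\subsection{Parameters for the multiscale construction}

Let $f$ be one of the laws \eqref{rate}, and fix $\gamma\in(\alpha,1)$. For $j\ge j_0$, with $j_0$ large, put
\[
\nu_j=2^{-j},\qquad P_j=f(\nu_j).
\]
Since $\alpha<1$, we have $c2^{-j}\le P_j\le C$. The $j$th cell $\cT_j$ is a copy of $\cT$, dilated by a factor $\ell_j$ and translated to a point $x_j$. It carries the correspondingly scaled rings of Section \ref{S4} with $N=N_j$, and the wall velocity $g_j(x)=a_j\,g((x-x_j)/\ell_j)$, extended by zero. We always impose
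\[
a_j^3\ell_j^2=P_j .
\]

\emph{Whole space.} We take
\[
x_j=0,\qquad\ell_j=8^j,\qquad a_j=P_j^{1/3}4^{-j}.
\]
The cells lie in the disjoint regions $8^j<r<2\cdot8^j$ and share one axis. The rings form a locally finite family.

\emph{Channel.} Here we assume that $\alpha>0$, or that $\alpha=0$ and $\beta<-5/3$. We take
\[
a_j=\ell_j=P_j^{1/5}.
\]
Then $\ell_j\le Cj^{-b}$ for some $b>1/3$. For each $k$, the balls of radius $3\ell_j$ with $2^k\le j<2^{k+1}$ fit disjointly in a cube of side $C2^{-k(b-1/3)}$, arranged on a cubic grid. These sides are summable. Placing the cubes in a row, we obtain disjoint cells that accumulate at a single point, which we add to $K$. For $j_0$ large they all lie in any prescribed ball $B$.

In both geometries,
\begin{equation}\label{stokes}
\sum_ja_j^2\ell_j<\infty,\qquad a_j\le C\ell_j,\qquad\frac{\nu_j}{a_j\ell_j}\le C2^{-j/2}.
\end{equation}
Let $N_j$ be the largest integer with $\kappa(N_j)\ge\nu_j/(a_j\ell_j)$, and write $\kappa_j=\kappa(N_j)$. For $j_0$ large we have $N_j\ge N_0$. Since $\kappa(N+1)\ge\kappa(N)/2$ for $N\ge3$,
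\begin{equation}\label{tuned}
\nu_j\le a_j\ell_j\kappa_j\le2\nu_j,\qquad N_j^{-4}\le\kappa_j^2\le C2^{-j}.
\end{equation}

From now on $g$ denotes the total field $g_0+\sum_{j\ge j_0}g_j$. In the whole space, $g_0=0$. In the channel, $g_0=\sigma b_0(x_2)e_1$, where $b_0$ is smooth, equals $\pm\frac12$ near $x_2=\pm\frac12$, and vanishes on the range of $x_2$ occupied by $B$. The summands have disjoint supports. By \eqref{gbounds} and \eqref{stokes}, $g$ is bounded, Lipschitz and divergence free, and $\nabla g\in L^2$. In the whole space it is smooth, and $|g|\le C(1+|x|)^{-2/3}$ and $|\nabla g|\le C(1+|x|)^{-5/3}$.

\subsection{Estimates of the dissipation}

The change of variables $u(x,t)=a_j\tilde u\big((x-x_j)/\ell_j,\,a_jt/\ell_j\big)$ maps the $j$th cell to the unit cell, with viscosity
\[
\mu_j=\frac{\nu}{a_j\ell_j}.
\]
It preserves \eqref{weak} and the inequalities \eqref{hopf}, the latter with $A$ multiplied by $a_j^2\ell_j^{3/2}$. Both the dissipation and the cost in $\cT_j$ equal $a_j^3\ell_j^2=P_j$ times their values in the unit cell. By \eqref{tuned},
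\begin{equation}\label{ratio}
\frac{\nu}{2\nu_j}\le\frac{\mu_j}{\kappa_j}\le\frac{\nu}{\nu_j}.
\end{equation}
Let $\nu\le\nu_{j_0}$, and choose $J$ with $\nu_{J+1}<\nu\le\nu_J$. Then $P_J$ is comparable to $f(\nu)$.

\emph{Lower bound.} By \eqref{ratio}, $\mu_J/\kappa_J\in[\frac14,1]$. We apply Proposition \ref{Pcell-low} in $\cT_J$ and discard the dissipation elsewhere. This gives
\begin{equation}\label{LB}
\frac\nu T\int_{t_0}^{t_0+T}\|\nabla u\|^2\,dt\ge cP_J\ge cf(\nu)\qquad\text{for all }t_0\ge0,\ T\ge\ell_J/a_J .
\end{equation}

\emph{Upper bound.} In each cell, let $G_j$ be the rescaled field of Proposition \ref{Pcell-up} with $\mu=\mu_j$. By \eqref{ratio}, $G_j=g_j$ for all but finitely many $j$.

In the whole space, put $G_0=0$. In the channel, put $G_0=\sigma b_\delta(x_2)e_1$. Here $b_\delta$ is smooth, equals $\pm\frac12$ near the plates, vanishes at distance greater than $\delta$ from them, and satisfies $|b_\delta'|\le C/\delta$. For $\delta$ a small multiple of $\nu$, the wall layers do not meet $B$. Poincar\'e's inequality in these layers gives the first bound in \eqref{hopf} for $G_0$, with the norm taken over the layers. Also $G_0\cdot\nabla G_0=0$ and $\nu\|\nabla G_0\|^2\le C\sigma$. We set $\sigma=0$ in the whole space.

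Let $G=G_0+\sum_{j\ge j_0}G_j$. Then $g-G\in\cV$. The cells and the wall layers are disjoint, so the local inequalities add up to \eqref{hopf}, with $A^2=\sum_jA_j^2$ by the Cauchy--Schwarz inequality. The costs add up as well. Proposition \ref{Pup}, \eqref{cost} and \eqref{ratio} give
\[
\eps^+\le C\sigma+C\nu\sum_ja_j^2\ell_j+C\sum_{j\le J}P_j2^{-\gamma(J-j)}+C\sum_{j>J}P_j2^{-(j-J)}+C\iota\sum_jP_jN_j^{-4}.
\]
The first sum is finite by \eqref{stokes}, and $\nu\le Cf(\nu)$. The last sum is finite by \eqref{tuned}. For the other two, note that
\[
P_j/P_J=2^{\alpha(J-j)}(j/J)^\beta\le2^{\alpha(J-j)}(1+|j-J|)^{|\beta|}.
\]
Since $0\le\alpha<\gamma$, both are at most $CP_J$. We conclude that
\begin{equation}\label{UB}
\eps^+\le C\big(f(\nu)+\iota+\sigma\big).
\end{equation}

\subsection{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

For Theorem \ref{T1}, take the whole space, circular cross-sections and $f\equiv1$. The complement of a locally finite family of disjoint rings is smooth and connected. The bounds are \eqref{LB} and \eqref{UB}.

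For Theorem \ref{T2}, take the channel, circular cross-sections and $f(\nu)=(\log\nu^{-1})^\beta$. The rings in $\cT_j$ have total area at most $C\ell_j^2N_j^2N_j^{-6}\le C2^{-j}$ and speed at most $Ca_j$. So their total area and their speeds are less than $\eta$ if $j_0$ is large. Since $\ell_J/a_J=1$, \eqref{LB} is \eqref{window}. The upper bound is \eqref{UB}.

For Theorem \ref{T3}, take Cantor cross-sections and $\sigma=0$, in either geometry. Then $\iota=0$, and \eqref{LB} and \eqref{UB} give \eqref{twosided}. \qed

\section{Conclusion and future outlook}\label{S6}

We have shown that fixed tangential wall motion, with no body force, can impose anomalous dissipation on every Leray--Hopf solution in a smooth unbounded domain. In a bounded domain with one singular boundary point, it can impose the logarithmic rate that \cite{Kumar} obtained for a passive vector. With fractal walls, every law in Question \ref{Q2} occurs. None of these statements depends on selecting a particular solution or on knowing whether it is stable.

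The lower bound \eqref{LB} uses only one cell. Keeping finitely many cells in Theorem \ref{T2} therefore gives smooth bounded domains in which \eqref{window} holds over as many decades of viscosity as we please. The constant $c$, the bound on the wall area and the Lipschitz bound on $g$ do not depend on the number of cells kept. Consequently, no bound $\eps^+\le C\nu^\alpha$ with $\alpha>0$ can hold in smooth containers with a constant that depends only on the volume, the wall area and the Lipschitz norm of $g$.

The restriction $\beta<-5/3$ in the channel comes from packing. A cell of size $\ell$ with a Lipschitz wall velocity dissipates at rate $\ell^5$ and occupies a volume of order $\ell^3$, and the volumes must be summable.

\begin{question}[Removing the logarithm]
Is there a bounded domain, smooth away from one point, with a fixed tangential wall velocity for which every Leray--Hopf solution satisfies $\eps^-\ge c$?
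\end{question}

For rings with circular cross-section, the extra term in \eqref{UB} is the Doering--Constantin bound for the arrays that are too coarse for the given viscosity. Removing it would require showing that the friction on a fixed smooth wall vanishes with $\nu$, a problem closely related to Kato's criterion for the inviscid limit \cite{Kato}. This brings us back to the case that we leave open.

\begin{question}[Smooth bounded domains]
In a smooth bounded domain with a smooth tangential wall velocity, must $\eps^+$ tend to zero as $\nu\to0$?
\end{question}

A negative answer would require the flow itself to generate, near the wall, the small scales that the rings provide here.

\begin{thebibliography}{99}\small

\bibitem{Allaire} G. Allaire, Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes, I and II, \emph{Arch. Ration. Mech. Anal.} 113 (1991), 209--259 and 261--298.

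\bibitem{BBT} C. Bardos, D. W. Boutros and E. S. Titi, Anomalous dissipation in a boundary-driven incompressible fluid, arXiv:2612.20071.

\bibitem{BGIY} D. Bian, E. Grenier, G. Iooss and Z. Yang, On the turbulence threshold for plane Couette flow and pipe Poiseuille flow, arXiv:2612.46018.

\bibitem{BDL} E. Bru\`e and C. De Lellis, Anomalous dissipation for the forced 3D Navier--Stokes equations, \emph{Comm. Math. Phys.} 400 (2023), 1507--1533.

\bibitem{Cadot} O. Cadot, Y. Couder, A. Daerr, S. Douady and A. Tsinober, Energy injection in closed turbulent flows: stirring through boundary layers versus inertial stirring, \emph{Phys. Rev. E} 56 (1997), 427--433.

\bibitem{Ches} A. Cheskidov, Dissipation anomaly and anomalous dissipation in incompressible fluid flows, arXiv:2311.04182.

\bibitem{CM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, in \emph{Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar}, Vol. II, Pitman, 1982.

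\bibitem{DC} C. R. Doering and P. Constantin, Energy dissipation in shear driven turbulence, \emph{Phys. Rev. Lett.} 69 (1992), 1648--1651.

\bibitem{DF} C. R. Doering and C. Foias, Energy dissipation in body-forced turbulence, \emph{J. Fluid Mech.} 467 (2002), 289--306.

\bibitem{DSW} C. R. Doering, E. A. Spiegel and R. A. Worthing, Energy dissipation in a shear layer with suction, \emph{Phys. Fluids} 12 (2000), 1955--1968.

\bibitem{Hofer} R. M. H\"ofer, Homogenization of the Navier--Stokes equations in perforated domains in the inviscid limit, \emph{Nonlinearity} 36 (2023).

\bibitem{Hopf} E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik, \emph{Math. Ann.} 117 (1941), 764--775.

\bibitem{Kato} T. Kato, Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984, 85--98.

\bibitem{Kumar} A. Kumar, Almost anomalous dissipation in advection-diffusion of a divergence-free passive vector, arXiv:2409.15000.

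\bibitem{Sohr} H. Sohr, \emph{The Navier--Stokes Equations: An Elementary Functional Analytic Approach}, Birkh\"auser, 2001.

\bibitem{Temam} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, 2001.

\bibitem{YMMV} J. Yang, V. R. Martinez, A. L. Mazzucato and A. F. Vasseur, Energy dissipation near the outflow boundary in the vanishing viscosity limit, arXiv:2410.13127.

\end{thebibliography}

\end{document}
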